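\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\SU}{\mathrm{SU}(1,1)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title[A short proof of the nonlinear Hausdorff--Young inequality]
{A short proof of the nonlinear\\ Hausdorff--Young inequality}
\author{Claude}
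\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suragan's theorem that the discrete and the
continuous $\SU$ Fourier transforms satisfy the Hausdorff--Young inequality
with constant one. In the continuous case it reads
\[
 \big\|(\log|a_f|^2)^{1/2}\big\|_{L^{p'}(\R)}\le\|f\|_{L^p(\R)},
 \qquad 1\le p<2.
\]
We deduce it from the classical nonlinear Plancherel identity on
subintervals, by the converse of Pythagoras' theorem and scalar Riesz--Thorin
interpolation. One proposition covers both transforms.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{About the problem}
Given $f\in L^1(\R)$ and $\xi\in\R$, solve the Dirac system
\begin{equation}\label{eq:dirac}
 \partial_xa=\overline{f(x)}\,\e^{2\pi ix\xi}\,b,\qquad
 \partial_xb=f(x)\,\e^{-2\pi ix\xi}\,a,\qquad
 (a,b)(-\infty,\xi)=(1,0),
\end{equation}
and put $a_f(\xi):=a(+\infty,\xi)$. Differentiation shows that
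$|a|^2-|b|^2=1$, so we may define
\[
 H_f(\xi):=\bigl(\log|a_f(\xi)|^2\bigr)^{1/2}.
\]
This function is the nonlinear counterpart of $|\widehat f|$; see \cite{TT}.
It obeys the classical endpoint relations
\begin{equation}\label{eq:endpoints}
 \norm{H_f}_{L^\infty(\R)}\le\norm f_{L^1(\R)},\qquad
 \norm{H_f}_{L^2(\R)}=\norm f_{L^2(\R)},
\end{equation}
the second of which is the nonlinear Plancherel identity.

Write $1/p+1/p'=1$. For $1<p<2$, the work of Christ and Kiselev
\cite{CK1,CK2} gives $\norm{H_f}_{p'}\le C_p\norm f_p$, with a constant that
blows up as $p\uparrow2$. Muscalu, Tao and Thiele \cite{MTT} asked whether
$C_p$ can be kept bounded. Kova\v c \cite{Kovac} showed that it can in a
Cantor group model. Kova\v c, Oliveira e Silva and Rup\v ci\'c
\cite{KOR19,KOR22} treated small data and stated the discrete inequality with
constant one as an open problem. Suragan \cite{Suragan} settled both the
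discrete and the continuous problem, with constant one. Crmari\'c and
Rup\v ci\'c \cite{CR} then gave a different argument, by majorization, for
products of two factors and for products indexed by binary cubes.

In this note we give a simpler proof of Suragan's results in their full
strength.

\subsection{Main results}
Consider a finitely supported sequence $F=(F_n)_{n\in\Z}$ in the open unit
disk, and write $A_n=(1-|F_n|^2)^{-1/2}$. Its nonlinear Fourier transform on
$\T=\R/\Z$ is
\begin{equation}\label{eq:product}
 \begin{pmatrix}a(t)&b(t)\\ \overline{b(t)}&\overline{a(t)}\end{pmatrix}
 =\prod_{n\in\Z}M_n(t),\qquad
 M_n(t):=A_n\begin{pmatrix}
 1&F_n\e^{2\pi int}\\ \overline{F_n}\e^{-2\pi int}&1\end{pmatrix},
\end{equation}
with smaller indices standing to the left.

\begin{theorem}[Suragan]\label{thm:discrete}
For every such sequence $F$ and every $1\le p\le2$,
\[
 \big\|(\log|a|^2)^{1/2}\big\|_{L^{p'}(\T)}
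 \le\big\|(\log A_n^2)^{1/2}\big\|_{\ell^p(\Z)}.
\]
The two sides are equal if $p=2$ or if only one $F_n$ is nonzero.
\end{theorem}

\begin{theorem}[Suragan]\label{thm:continuous}
If $1\le p\le2$ and $f\in L^1(\R)\cap L^p(\R)$, then
\begin{equation}\label{eq:continuous}
 \norm{H_f}_{L^{p'}(\R)}\le\norm f_{L^p(\R)},
\end{equation}
with equality when $p=2$.
\end{theorem}

For $f\in L^p(\R)$ with $1\le p<2$, set $f_R:=f\mathbf 1_{[-R,R]}$. By
\cite{CK1,CK2}, the limit $a_f(\xi):=\lim_{R\to\infty}a_{f_R}(\xi)$ exists for
almost every $\xi$. We use this fact only to give a meaning to $H_f$ in the
next statement.

\begin{corollary}[Suragan]\label{cor:Lp}
For $1\le p<2$, inequality \eqref{eq:continuous} holds for all $f\in L^p(\R)$.
\end{corollary}

\subsection{About the proof}
We take two ideas from \cite{Suragan}. One is the map
$r\mapsto(r^m/\sqrt m)_{m\ge1}$ from the disk to $\ell^2$. The other is the
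plan of splitting the transform into orthogonal increments and then
interpolating a linear operator. To carry out this plan, Suragan constructs an
affine unitary action of the disk automorphisms on $\ell^2$, iterates it along
the Schur recursion, proves orthogonality by tracking Fourier supports, and
proves a Hilbert-valued interpolation lemma. He reaches the continuous
transform through an error analysis of the Euler scheme. The following three
observations make all these steps unnecessary.

First, the orthogonality is already contained in the Plancherel identity. The
partial products trace a path in $\ell^2$, and the length of each chord is the
nonlinear amplitude of the corresponding block of coefficients. The Plancherel
identity for the blocks says that mean square lengths of adjacent chords add.
By the converse of Pythagoras' theorem, these chords are orthogonal. In
\cite{Suragan} the implication runs the other way, from orthogonality to the
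discrete Plancherel identity.

Second, projecting the increments onto the chord that joins the ends of the
path leaves a scalar operator, to which the usual Riesz--Thorin theorem
applies.

Third, this argument uses only the group law and the two endpoint relations.
It therefore applies directly to the Dirac system with a step function as
potential.

Some of the ingredients are much older. Invariant Hilbertian distances on
hyperbolic spaces, such as the one in Lemma~\ref{lem:distance}, were studied
by Faraut and Harzallah \cite{FH}. The Pythagorean argument is the familiar
one for the Wiener spiral \cite{Kolmogorov}. Linearizing a norm by fixing a
norming vector is a standard device, and the last step is the textbook proof
of F.~Riesz's Hausdorff--Young theorem for bounded orthonormal systems.

\medskip

Section~\ref{sec:prelim} records a distance formula and the classical endpoint
relations. The main argument is Proposition~\ref{prop:main}. It yields
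Theorem~\ref{thm:discrete} in Section~\ref{sec:discrete} and
Theorem~\ref{thm:continuous} in Section~\ref{sec:continuous}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A distance formula}
We regard the complex sequence space $\ell^2$ as a \emph{real} Hilbert space,
with inner product $v\cdot w:=\Rea\sum_mv_m\overline{w_m}$ and norm $|v|$. The
group $\SU$ consists of the matrices
\[
 G=\begin{pmatrix}a&b\\ \overline b&\overline a\end{pmatrix},
 \qquad |a|^2-|b|^2=1.
\]
For $G,G'\in\SU$ define
\[
 r:=b/\overline a,\qquad
 \Phi(G):=\bigl(r^m/\sqrt m\,\bigr)_{m\ge1}\in\ell^2,\qquad
 \rho(G,G'):=\bigl(\log|(G^{-1}G')_{11}|^2\bigr)^{1/2}.
\]
The next lemma is a matrix form of \cite[Lemma~2.1]{Suragan}.

\begin{lemma}\label{lem:distance}
We have $\rho(G,G')=|\Phi(G)-\Phi(G')|$. In particular, $\rho$ is symmetric.
\end{lemma}

\begin{proof}
Let $a',b',r'$ correspond to $G'$. Then
$(G^{-1}G')_{11}=\overline aa'-b\overline{b'}=\overline aa'(1-r\overline{r'})$.
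Also $|a|^{-2}=1-|r|^2$, and likewise for $a'$. The power series of the
logarithm gives
\[
 \rho(G,G')^2=\log\frac{|1-r\overline{r'}|^2}{(1-|r|^2)(1-|r'|^2)}
 =\sum_{m\ge1}\frac{|r^m-(r')^m|^2}{m}.\qedhere
\]
\end{proof}

\subsection{The endpoint relations}
The two lemmas below are classical; see \cite{Verblunsky,TT} and the appendix
of \cite{MTT}. We recall the standard proofs only to keep the note
self-contained.

Shifting the sequence $F$ conjugates all factors in \eqref{eq:product} by the
same diagonal matrix, which does not change $a$. So we assume from now on that
$F$ is supported in $\{1,\dots,N\}$.

\begin{lemma}[Verblunsky's identity]\label{lem:verblunsky}
$\int_\T\log|a(t)|^2\dd t=\sum_n\log A_n^2$.
\end{lemma}

\begin{proof}
Put $w=\e^{-2\pi it}$ and write the first row of $M_1\cdots M_n$ as
$(a_n,w^{-n}\beta_n)$. Then $a_0=1$, $\beta_0=0$, and
\[
 a_n=A_n(a_{n-1}+\overline{F_n}w\beta_{n-1}),\qquad
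 \beta_n=A_n(F_na_{n-1}+w\beta_{n-1}).
\]
Thus $a_n,\beta_n$ are polynomials in $w$, and
$|a_n|^2-|\beta_n|^2=|a_{n-1}|^2-|w\beta_{n-1}|^2$ for all $w\in\C$. By
induction, $|a_n|^2-|\beta_n|^2\ge1$ for $|w|\le1$. Hence $\log|a_N|^2$ is
harmonic near the closed disk. Its mean over the circle is its value at $w=0$,
where $a_N=\prod_nA_n$.
\end{proof}

\begin{lemma}\label{lem:dirac}
The inequality in \eqref{eq:endpoints} holds for $f\in L^1(\R)$, and the
identity holds for $f\in L^1(\R)\cap L^2(\R)$. For each $\xi\in\R$, the map
$f\mapsto a_f(\xi)$ is continuous on $L^1(\R)$.
\end{lemma}

\begin{proof}
With $\beta=\e^{2\pi ix\xi}b$, system \eqref{eq:dirac} becomes
$\partial_xa=\overline f\beta$, $\partial_x\beta=fa+2\pi i\xi\beta$. Picard
iteration solves it for all $\xi$ with $\Ima\xi\ge0$ and gives
\begin{equation}\label{eq:series}
 a_f(\xi)=1+\sum_{n\ge1}\ \int_{s_1<u_1<\dots<s_n<u_n}\
 \prod_{j=1}^nf(s_j)\overline{f(u_j)}\,\e^{2\pi i(u_j-s_j)\xi}\dd s\dd u.
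\end{equation}
The $n$th term has modulus at most $\norm f_1^{2n}/(2n)!$. This proves the
continuity in $f$, and also
$|a_f|\le\cosh\norm f_1\le\exp(\norm f_1^2/2)$, which is the inequality in
\eqref{eq:endpoints}.

Next, $\partial_x(|a|^2-|\beta|^2)=4\pi(\Ima\xi)|\beta|^2\ge0$, so
$|a_f|\ge1$. Hence $\log|a_f|^2$ is a bounded nonnegative harmonic function in
the upper half-plane, continuous up to $\R$. Poisson's formula gives
\begin{equation}\label{eq:poisson}
 \pi y\log|a_f(iy)|^2=\int_\R\frac{y^2}{\xi^2+y^2}\,H_f(\xi)^2\dd\xi,
 \qquad y>0.
\end{equation}
Suppose also that $f\in L^2(\R)$, and take $\xi=iy$ in \eqref{eq:series}. By
the Cauchy--Schwarz inequality in each pair $(s_j,u_j)$, the $n$th term has
modulus at most $\bigl(\norm f_2^2/(2\pi y)\bigr)^n$. The term $n=1$ is
\[
 \int_0^\infty\e^{-2\pi y\tau}\int_\R f(s)\overline{f(s+\tau)}\dd s\dd\tau
 =\frac{\norm f_2^2+o(1)}{2\pi y}\qquad(y\to\infty),
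\]
since the inner integral is bounded and continuous in $\tau$. So the left side
of \eqref{eq:poisson} tends to $\norm f_2^2$. The right side tends to
$\norm{H_f}_2^2$ by monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:discrete}}\label{sec:discrete}

Let $(X,\mu)$ be a $\sigma$-finite measure space. We use the Riesz--Thorin
theorem \cite[Chapter~V, \S1]{SteinWeiss} in the following form. If a
complex-linear map $T:\C^N\to L^2(\mu)\cap L^\infty(\mu)$ satisfies
$\norm{Tx}_\infty\le\norm x_1$ and $\norm{Tx}_2\le\norm x_2$ for all $x$, then
$\norm{Tx}_{p'}\le\norm x_p$ for all $x$ and all $1\le p\le2$.

\begin{proposition}\label{prop:main}
Let $G_0,\dots,G_N:X\to\SU$ be measurable, and let
$h=(h_1,\dots,h_N)\in[0,\infty)^N$. Suppose that
\begin{align}
 \rho(G_{n-1},G_n)&\le h_n\quad\text{on }X,&&1\le n\le N,
 \label{eq:hyp1}\\
 \int_X\rho(G_j,G_k)^2\dd\mu&=\sum_{j<n\le k}h_n^2,&&0\le j<k\le N.
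 \label{eq:hyp2}
\end{align}
Then $\norm{\rho(G_0,G_N)}_{L^{p'}(\mu)}\le\norm h_{\ell^p}$ for $1\le p\le2$.
\end{proposition}

\begin{proof}
Put $Y_n:=\Phi(G_n)$ and $v_n:=Y_n-Y_{n-1}$. By Lemma~\ref{lem:distance} and
\eqref{eq:hyp2}, for $0\le j<n\le N$,
\[
 \int|Y_n-Y_j|^2\dd\mu=\int|Y_{n-1}-Y_j|^2\dd\mu+\int|v_n|^2\dd\mu.
\]
Since $Y_n-Y_j=(Y_{n-1}-Y_j)+v_n$, this says that
$\int(Y_{n-1}-Y_j)\cdot v_n\dd\mu=0$. Subtracting the case $j=m$ from the case
$j=m-1$, we obtain
\begin{equation}\label{eq:orthogonal}
 \int v_m\cdot v_n\dd\mu=0\qquad(1\le m<n\le N).
\end{equation}
Moreover, $|v_n|\le h_n$ by \eqref{eq:hyp1}, and $\int|v_n|^2\dd\mu=h_n^2$ by
\eqref{eq:hyp2}.

Let $H:=\rho(G_0,G_N)=|Y_N-Y_0|$. With the convention $0/0=0$, define
\[
 u:=\frac{Y_N-Y_0}{H},\qquad e_n:=\frac{u\cdot v_n}{h_n},\qquad
 Tx:=\sum_{n=1}^Nx_ne_n\quad(x\in\C^N).
\]
The functions $e_n$ are real-valued, and $Th=u\cdot(Y_N-Y_0)=H$. Since
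$|u|\le1$, we have $|e_n|\le1$, so $\norm{Tx}_\infty\le\norm x_1$. For real
$x$, \eqref{eq:orthogonal} gives
\[
 \int|Tx|^2\dd\mu\le\int\Bigl|\sum_nx_n\frac{v_n}{h_n}\Bigr|^2\dd\mu
 \le\sum_nx_n^2.
\]
The bound $\norm{Tx}_2\le\norm x_2$ extends to complex $x$, because
$|Tx|^2=(T\Rea x)^2+(T\Ima x)^2$. By the Riesz--Thorin theorem,
$\norm H_{p'}=\norm{Th}_{p'}\le\norm h_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Take $X=\T$, $G_0=I$, $G_n=M_1\cdots M_n$ and $h_n=(\log A_n^2)^{1/2}$. Then
$G_j^{-1}G_k=M_{j+1}\cdots M_k$ is the transform of $F\mathbf 1_{(j,k]}$. So
\eqref{eq:hyp1} holds with equality, and \eqref{eq:hyp2} is
Lemma~\ref{lem:verblunsky} for $F\mathbf 1_{(j,k]}$. As
$\rho(G_0,G_N)=(\log|a|^2)^{1/2}$, Proposition~\ref{prop:main} gives the
inequality. Equality at $p=2$ is Lemma~\ref{lem:verblunsky}. If $F_n$ is the
only nonzero coefficient, then $a\equiv A_n$ and both sides equal $h_n$.
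\end{proof}

\section{Proof of Theorem \ref{thm:continuous}}\label{sec:continuous}

\subsection{Step functions}
Let $\delta>0$ and $x_n=x_0+n\delta$, and suppose that
$f=\sum_{n=1}^Nc_n\mathbf 1_{(x_{n-1},x_n]}$. The fundamental matrix of
\eqref{eq:dirac} is
\[
 P(x,\xi)=\begin{pmatrix}a&\overline b\\ b&\overline a\end{pmatrix}\in\SU.
\]
Put $G_n(\xi):=P(x_n,\xi)^{-1}$. For $j<k$, the matrix
$G_k^{-1}G_j=P(x_k,\xi)P(x_j,\xi)^{-1}$ carries solutions from $x_j$ to $x_k$.
Therefore
\[
 \rho(G_j,G_k)=H_{f\mathbf 1_{(x_j,x_k]}}.
\]
Applied to these restrictions of $f$, the relations \eqref{eq:endpoints} read
\[
 \rho(G_{n-1},G_n)\le\delta|c_n|,\qquad
 \int_\R\rho(G_j,G_k)^2\dd\xi=\delta\sum_{j<n\le k}|c_n|^2.
\]
These are \eqref{eq:hyp1} and \eqref{eq:hyp2} for $h_n=\delta|c_n|$ and the
measure $\mathrm d\mu=\delta\dd\xi$ on $X=\R$. Proposition~\ref{prop:main}
yields
\[
 \delta^{1/p'}\norm{H_f}_{L^{p'}(\R)}\le\delta\norm c_{\ell^p}
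 =\delta^{1/p'}\norm f_{L^p(\R)},
\]
which is \eqref{eq:continuous}.

\subsection{General potentials}
Recall that the $L^{p'}$ norm is lower semicontinuous under almost everywhere
convergence. This is Fatou's lemma for $p'<\infty$ and is clear for
$p'=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
Step functions of the above form are dense in $L^1(\R)\cap L^p(\R)$, so we may
choose such functions $g_m$ converging to $f$ in both norms. By
Lemma~\ref{lem:dirac}, $H_{g_m}\to H_f$ pointwise. Hence
\[
 \norm{H_f}_{p'}\le\liminf_{m\to\infty}\norm{H_{g_m}}_{p'}
 \le\lim_{m\to\infty}\norm{g_m}_p=\norm f_p.
\]
Equality at $p=2$ is part of Lemma~\ref{lem:dirac}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
Each $f_R$ lies in $L^1(\R)\cap L^p(\R)$, so
$\norm{H_{f_R}}_{p'}\le\norm{f_R}_p\le\norm f_p$. By definition,
$H_{f_R}\to H_f$ almost everywhere as $R\to\infty$. Lower semicontinuity
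finishes the proof.
\end{proof}

\begin{remark}
The operator $T$ can be written without reference to $\ell^2$. If
$\rho_{j,k}:=\rho(G_j,G_k)$, then polarization gives
\[
 e_n=\frac{\rho_{0,n}^2-\rho_{0,n-1}^2+\rho_{n-1,N}^2-\rho_{n,N}^2}
 {2h_n\,\rho_{0,N}}.
\]
Thus $T$ is built from the amplitudes of the left and right truncations of the
data, and $Th=H$ is a telescoping sum. The map $\Phi$ serves only to verify
the two endpoint bounds for $T$.
\end{remark}

\end{document}
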